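\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title[A short proof of the $L^2$-vanishing theorem]{A short proof of the $L^2$-vanishing theorem and of Koll\'ar's conjecture in the linear case}
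\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koll\'ar's conjecture predicts that $\chi(X,K_X)\geq 0$ when the smooth projective $n$-fold $X$ has generically large fundamental group. Deng and Wang proved it when $\pi_1(X)$ has a generically large complex representation, by showing that the universal cover carries no nonzero $L^2$ holomorphic form of degree less than $n$. We give a short proof of their theorem by induction on the degree of the form. It uses no Shafarevich morphism and no variation of pure or mixed Hodge structure. The vanishing is obtained for compact K\"ahler manifolds, and on every Galois cover that trivializes the representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorem}
The following problem comes from Koll\'ar's work on Shafarevich maps \cite[Conjecture 18.12.1]{Kol95}.

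\begin{conj}[Koll\'ar]\label{conj}
Every smooth complex projective variety $X$ with generically large fundamental group satisfies $\chi(X,K_X)\geq 0$.
\end{conj}

A homomorphism $\varrho$ from $\pi_1(X)$ to a group is \emph{generically large} if there is a countable union $\Xi$ of proper closed subvarieties of $X$ such that $\pi_1(Z^{\rm norm})$ has infinite image under $\varrho$ for every irreducible closed subvariety $Z\not\subset\Xi$ of positive dimension. The conjecture refers to the case $\varrho={\rm id}$. Our purpose is to give a simpler proof of the following result \cite[Theorem A]{DW24}.

\begin{thmx}[Deng--Wang]\label{thmA}
Let $X$ be a smooth complex projective $n$-fold with universal cover $\widetilde X$. Suppose that some representation $\varrho:\pi_1(X)\to\GL_N(\C)$ is generically large. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^{p,0}_{(2)}(\widetilde X)=0$ for $0\leq p\leq n-1$, and $H^{n,q}_{(2)}(\widetilde X)=0$ for $1\leq q\leq n$;
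\item $\chi(X,K_X)\geq0$;
\item if $\chi(X,K_X)>0$, then $\widetilde X$ carries a nonzero $L^2$ holomorphic $n$-form and $X$ is of general type.
\end{enumerate}
\end{thmx}

Everything follows by standard arguments from the vanishing of $H^{p,0}_{(2)}$. We prove this vanishing in a more general form, which is suited to induction.

\begin{thmx}\label{thmB}
Let $M\to X$ be a connected Galois cover, with group $\Gamma$, of a compact K\"ahler $n$-fold. Assume that
\begin{itemize}
\item[\textup{(L)}] there is a countable union $\Xi$ of proper closed analytic subsets of $X$ such that, for every irreducible closed analytic subset $Z\not\subset\Xi$ of positive dimension, the group $\im[\pi_1(Z^{\rm norm})\to\Gamma]$ has a finite-dimensional complex representation with infinite image.
\end{itemize}
Then $H^{p,0}_{(2)}(M)=0$ for $0\leq p\leq n-1$.
\end{thmx}

Here is the idea. Among all covers satisfying (L), take a counterexample $\alpha$ whose degree $p$ is as small as possible. It suffices to find one nonconstant map on $X$ with complex fibers whose conormal vectors annihilate $\alpha$, for then $\alpha$ induces a counterexample of smaller degree over a fiber (Lemma~\ref{lem:fiber}). A single harmonic map gives either such a map or, on a ramified cover, a holomorphic $1$-form $\eta\neq0$ with $\eta\wedge\alpha=0$ (Proposition~\ref{prop:harmonic}). The difficulty is that the leaves of $\eta$ need not be closed. It is resolved by our main step, Proposition~\ref{prop:torus}: since $p$ is minimal, $\alpha$ can be chosen so that it is annihilated by \emph{all} the holomorphic $1$-forms of a nonzero quotient of the Albanese torus. The map to this quotient is the one we need.

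\subsection{History and comparison with earlier work}
Green and Lazarsfeld \cite{GL87} proved Conjecture~\ref{conj} for varieties of maximal Albanese dimension. The $L^2$ approach is due to Gromov \cite{Gro91}. It was extended by Cao--Xavier \cite{CX01} and by Jost--Zuo \cite{JZ00}, who combined it with harmonic maps to treat semisimple representations; see \cite[\S1.1]{DW24} for comments on that argument. Lemma~\ref{lem:psh} is a simple form of the cut-off argument in these papers.

The only earlier proof of Theorem~\ref{thmA} known to us is that of \cite{DW24}, surveyed in \cite{Den26}. It takes from the proof of the reductive Shafarevich conjecture \cite{Eys04,DY23} a family of canonical currents and a variation of Hodge structure, which together are strictly positive somewhere on the reductive Shafarevich variety. It then describes the fibers over that variety through the proof of the linear Shafarevich conjecture \cite{EKPR12}, which rests on variations of mixed Hodge structure. Of all this theory we keep only its starting point, the theorems of Corlette and Gromov--Schoen on harmonic maps, and we apply them to one representation. No representation is deformed, and non-semisimple representations need no separate geometric argument.

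Several of our tools are borrowed. Dividing $\alpha$ by a transverse volume form and restricting to a fiber is an idea of \cite{DW24}. The alternative between discrete and $\ell$-adically unbounded monodromy, and the spectral covers, are used as in \cite{Zuo96,Kat97,BKT13}. Complex fibers of harmonic maps are a classical theme \cite{CT89,Mok92}. In Proposition~\ref{prop:torus}, a torus contracting the zeros of a $1$-form goes back to \cite{Sim93}, and the iterated use of the $\partial\db$-lemma for $\db+\eta\wedge$ goes back to \cite{GL87}. That this lemma survives on Galois covers, in the sense of von Neumann dimension, is due to Dingoyan \cite{Din10}; see \cite{DS18} for an application to generic vanishing. What we add is Proposition~\ref{prop:torus} and the induction built on it. Conjecture~\ref{conj} in general is not settled here.

\subsection{Notation and conventions}\label{sec:notation}
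\begin{itemize}[leftmargin=*]
\item Manifolds are connected, and psh means plurisubharmonic. Throughout, $(X,\omega)$ is a compact K\"ahler $n$-fold and $\pi:M\to X$ is a Galois cover with group $\Gamma$. Tensors on $X$ and their lifts to $M$ are denoted by the same letter.
\item For a holomorphic map $Z\to X$ from a compact K\"ahler manifold, $M_Z$ is a connected component of $Z\times_XM$. It is a Galois cover of $Z$ with group $\im[\pi_1(Z)\to\Gamma]$.
\item We use the basic $L^2$ Hodge theory of the complete K\"ahler manifold $M$ \cite[\S1]{Gro91}. The Laplacian $\Box=\db\db^*+\db^*\db=\partial\partial^*+\partial^*\partial$ is essentially self-adjoint. We identify the reduced cohomology $H^{p,q}_{(2)}(M)$ with the space of $L^2$ harmonic $(p,q)$-forms. These are killed by $\partial$, $\db$ and their adjoints, and $H^{p,0}_{(2)}(M)$ is the space of $L^2$ holomorphic $p$-forms. A closed $L^2$ form differs from its harmonic projection by an $L^2$ limit of differentials of compactly supported forms.
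\item $\cW$ is the space of smooth forms on $M$ whose covariant derivatives of all orders $\geq 0$ are $L^2$. By elliptic regularity $\cW=\bigcap_k{\rm Dom}\,\Box^k$. Bounded Borel functions of $\Box$ preserve $\cW$ and commute on it with $\partial$, $\db$ and their adjoints. Stokes' formula $\int_Md(b\wedge c)=0$ holds for $b,c\in\cW$.
\item $\dim_\Gamma$ is the von Neumann dimension \cite{Ati76}. It is additive, it is positive on nonzero closed invariant spaces of $L^2$ forms, and a bounded equivariant injection $V\to V'$ forces $\dim_\Gamma V\leq\dim_\Gamma V'$. Let $P_\lambda$ be the spectral projection of $\Box$ for the \emph{open} interval $(0,\lambda)$. The spaces $\im P_\lambda$ have finite $\Gamma$-dimension and decrease to $0$ as $\lambda\to0$, so
\begin{equation}\label{eq:small}
\lim_{\lambda\to0}\dim_\Gamma\im P_\lambda=0 .
\end{equation}
\end{itemize}

\section{Lowering the degree of an \texorpdfstring{$L^2$}{L2} holomorphic form}

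\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:pull}
Let $\alpha\in H^{p,0}_{(2)}(M)$, and let $Z\to X$ be a holomorphic map from a compact K\"ahler manifold. Then the function $|\alpha|^2$ pulls back to an integrable function on $M_Z$. In particular, $\alpha$ pulls back to an element of $H^{p,0}_{(2)}(M_Z)$.
\end{lemma}

\begin{proof}
By the mean value inequality on disjoint balls of a fixed radius, the function $x\mapsto\sum_{y\in\pi^{-1}(x)}|\alpha(y)|^2$ is bounded on $X$. Integrate its pull-back over $Z$.
\end{proof}

\begin{lemma}\label{lem:psh}
Let $\alpha\in H^{p,0}_{(2)}(M)$ with $p<n$, and let $\psi$ be a Lipschitz psh function on $M$. Then $\partial\psi\wedge\alpha=0$ on every open set where $\psi$ is smooth.
\end{lemma}

\begin{proof}
The form $S=\ii^{\,p^2}\alpha\wedge\bar\alpha\wedge\omega^{n-p-1}$ is closed, semi-positive and integrable. Since $M$ is complete, there are compactly supported cut-off functions $\chi_j\uparrow1$ with $\sup|d\chi_j|\to0$. If $\varphi$ is Lipschitz and psh, then $\ii\partial\db\varphi\wedge S$ is a positive measure. This measure is zero, because
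\[
\int_M\chi_j\,\ii\partial\db\varphi\wedge S=-\int_M\ii\,d\chi_j\wedge\db\varphi\wedge S\longrightarrow0 .
\]
Apply this to $\varphi=\psi$ and to $\varphi=\log(1+e^\psi)$. As $\log(1+e^t)$ has positive second derivative, we get $\ii\partial\psi\wedge\db\psi\wedge S=0$ where $\psi$ is smooth. The left side is a positive multiple of $|\partial\psi\wedge\alpha|^2\omega^n$.
\end{proof}

\subsection{Restriction to a fiber}

\begin{definition}
Let $\alpha\in H^{p,0}_{(2)}(M)$. A smooth map $g:X\to Y$ to a real manifold is \emph{adapted} to $\alpha$ if it is nonconstant and there is a holomorphic $1$-form $\theta$ on $X$, with values in a holomorphic vector bundle, such that
\[
\ker dg=\ker\theta\ \text{ in every real tangent space of }X,\qquad\text{and}\qquad\theta\wedge\alpha=0\ \text{ on }M.
\]
\end{definition}

\begin{lemma}\label{lem:fiber}
Let $g:X\to Y$ be adapted to a nonzero $\alpha\in H^{p,0}_{(2)}(M)$, and let $\Xi\subset X$ have measure zero. Then there is a compact complex submanifold $F\not\subset\Xi$ of codimension $m$, with $1\leq m\leq p$, such that $H^{p-m,0}_{(2)}(M_F)\neq0$.
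\end{lemma}

\begin{proof}
Let $m\geq1$ be the maximal rank of $\theta$, so that $2m$ is the maximal rank of $dg$. Composing $g$ with $2m$ suitable coordinates of a chart $Y'\subset Y$, we get a map $h:g^{-1}(Y')\to\R^{2m}$ which is a submersion on a nonempty open set $U$. By Sard's theorem, $h(x)$ is a regular value for almost every $x\in U$. Choose such an $x\notin\Xi$ with a lift $\tilde x\in M$ at which $\alpha\neq0$. Let $F$ be the connected component of $h^{-1}(h(x))$ through $x$.

Near $F$ the map $h$ is a submersion, so $\ker dh=\ker dg=\ker\theta$ there. Hence $F$ is a complex submanifold of codimension $m$ on which $g$ is constant. It is closed in $g^{-1}(g(x))$, hence compact. Moreover, near $F$ the holomorphic subbundle $\ker\theta$ is integrable and defines a holomorphic foliation. In a foliation chart, $h$ depends only on the transverse holomorphic coordinates $w_1,\dots,w_m$. Thus, locally along $F$, the forms $\partial h_1,\dots,\partial h_{2m}$ are combinations of the $dw_i$ with constant coefficients, and they span the conormal bundle. Since $F$ is connected, $m$ of them form a global holomorphic frame $\xi_1,\dots,\xi_m$ of this bundle.

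Take for $M_F$ the component through $\tilde x$. The components of $\theta$ also span the conormal bundle, so $\xi_i\wedge\alpha=0$ along $M_F$ for all $i$. Therefore $m\leq p$, and along $M_F$ the form $\alpha$ lies in the image of the injective holomorphic bundle map
\[
\xi_1\wedge\dots\wedge\xi_m\wedge(\cdot):\ \Omega_F^{p-m}\longrightarrow\Omega^p_X|_F .
\]
Its preimage $\alpha'$ is a nonzero holomorphic $(p-m)$-form on $M_F$. As $F$ is compact, $|\alpha'|\leq C|\alpha|$ for a constant $C$. By Lemma~\ref{lem:pull}, $\alpha'$ is $L^2$.
\end{proof}

\subsection{From one holomorphic 1-form to a torus}

\begin{proposition}\label{prop:torus}
Let $1\leq p<n$, and assume that $H^{p-1,0}_{(2)}(M)=0$. Let $\eta\neq0$ be a holomorphic $1$-form on $X$ such that
\[
V:=\{\alpha\in H^{p,0}_{(2)}(M)\mid\eta\wedge\alpha=0\}\neq0 .
\]
Then there is a holomorphic map $a:X\to A$ to a compact complex torus which is adapted to some nonzero $\alpha\in V$.
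\end{proposition}

\begin{proof}
The form $\eta$ is closed. Put $D_\pm=\db\pm\eta\wedge(\cdot)$, so that $D_\pm^2=0$.

\medskip\noindent{\bf Step 1.} \emph{The torus.}
Let $Z$ be the zero set of $\eta$, and let $Z_i$ be K\"ahler resolutions of its irreducible components. Let $A$ be the quotient of $\Alb(X)$ by the sum of the images of the tori $\Alb(Z_i)$, and let $a:X\to A$ be the induced map. Then $a(Z)$ is finite. Since $\eta$ pulls back to zero on each $Z_i$, it comes from $A$. Hence $a$ is nonconstant.

We will find $0\neq\alpha\in V$ with $\xi\wedge\alpha=0$ for all $\xi\in a^*H^0(A,\Omega_A^1)$. Then $a$ is adapted to $\alpha$, with $\theta=da$.

\medskip\noindent{\bf Step 2.} \emph{For every $\alpha\in V$ and $\xi\in a^*H^0(A,\Omega^1_A)$, there is a $p$-form $\beta\in\cW$ with}
\begin{equation}\label{eq:beta}
D_-\beta=\bar\xi\wedge\alpha .
\end{equation}
Since $a(Z)$ is finite, $\xi$ has a holomorphic primitive near $Z$. So there is $f\in C^\infty(X)$ such that the $\db$-closed form $\kappa=\bar\xi-\db f$ vanishes near $Z$. On $X\setminus Z$, let $\iota$ be the contraction with a smooth $(1,0)$-vector field $v$ such that $\eta(v)=-1$. Then
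\[
D_-\iota+\iota D_-=1+R,\qquad R:=\db\iota+\iota\db .
\]
The operator $R$ is linear over smooth functions and has bidegree $(-1,1)$, so it is nilpotent. Thus $1+R$ is an invertible bundle map, and the formula shows that it commutes with $D_-$. As $D_-\alpha=0$, the form $b=\iota(1+R)^{-1}\alpha$ satisfies $D_-b=\alpha$ over $X\setminus Z$. Hence $\beta=f\alpha-\kappa\wedge b$ satisfies \eqref{eq:beta}. It is the image of $\alpha$ under a smooth bundle map defined on all of $X$, so it lies in $\cW$.

\medskip\noindent{\bf Step 3.} \emph{For every $\alpha\in V$, the harmonic projection $\nu$ of the closed form $\eta\wedge\bar\alpha$ is zero.}
The contraction $\Lambda_\omega\nu$ is $L^2$ and harmonic of type $(0,p-1)$. Its conjugate lies in $H^{p-1,0}_{(2)}(M)=0$, so $\nu$ is primitive. By the pointwise Hodge--Riemann relations, $\|\nu\|^2$ is a constant multiple of
\[
\int_M\nu\wedge\bar\nu\wedge\omega^{n-p-1}=\int_M\eta\wedge\bar\alpha\wedge\bar\eta\wedge\alpha\wedge\omega^{n-p-1}.
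\]
The last integrand vanishes because $\eta\wedge\alpha=0$.

\medskip\noindent{\bf Step 4.} \emph{There are $0\neq\alpha\in V$ and forms $\gamma_j\in\cW$ of type $(j,p-j)$ with}
\begin{equation}\label{eq:gamma}
\gamma_0=\bar\alpha,\qquad D_+(\gamma_0+\dots+\gamma_p)=0 .
\end{equation}
The space $\overline V$ of complex conjugates is closed, $\Gamma$-invariant and nonzero. By \eqref{eq:small} we can fix $\lambda>0$ with $(p+1)\dim_\Gamma\im P_\lambda<\dim_\Gamma\overline V$. Let $G_\lambda$ be the operator equal to $\Box^{-1}$ on the spectral subspace of $[\lambda,\infty)$, and to $0$ on its orthogonal complement. The operator
\[
T=-\db^*G_\lambda\bigl(\eta\wedge(\cdot)\bigr)
\]
is bounded on $L^2$, is $\Gamma$-equivariant, has bidegree $(1,-1)$, and preserves $\cW$. By the choice of $\lambda$, the map
\[
\overline V\longrightarrow(\im P_\lambda)^{\oplus(p+1)},\qquad\bar\alpha\longmapsto\bigl(P_\lambda(\eta\wedge T^j\bar\alpha)\bigr)_{0\leq j\leq p}
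\]
is not injective. Take $\bar\alpha\neq0$ in its kernel, and set $\gamma_j=T^j\bar\alpha$ and $\zeta_j=\eta\wedge\gamma_j$.

We claim that $\zeta_j$ is killed by $\partial$ and $\db$ and is orthogonal to the harmonic forms, for $0\leq j\leq p$. For $j=0$ this follows from Step 3. Suppose it holds for $j$. Since $P_\lambda\zeta_j=0$, we have $\zeta_j=\Box G_\lambda\zeta_j$, and therefore
\[
\zeta_j=\db\db^*G_\lambda\zeta_j=-\db\gamma_{j+1},\qquad\zeta_j=\partial\partial^*G_\lambda\zeta_j\in\partial\cW .
\]
The operator $\partial$ commutes with $G_\lambda$ and anticommutes with $\db^*$ and $\eta\wedge(\cdot)$. So $\gamma_{j+1}$ and $\zeta_{j+1}$ also lie in $\partial\cW$. In particular $\zeta_{j+1}$ is $\partial$-closed and orthogonal to the harmonic forms. Finally $\db\zeta_{j+1}=\eta\wedge\zeta_j=0$, and the claim follows.

Along the way we obtained $\db\gamma_{j+1}+\eta\wedge\gamma_j=0$ for $0\leq j\leq p$. Since $\db\gamma_0=0$, and $\gamma_{p+1}=0$ for reasons of type, this gives \eqref{eq:gamma}.

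\medskip\noindent{\bf Step 5.} \emph{Conclusion.}
Take $\alpha$ as in Step 4, any $\xi\in a^*H^0(A,\Omega_A^1)$, and $\beta$ as in Step 2. The form $c=\xi\wedge(\gamma_0+\dots+\gamma_p)\wedge\omega^{n-p-1}\in\cW$ satisfies $D_+c=0$. Hence
\[
\db(\beta\wedge c)=D_-\beta\wedge c+(-1)^p\beta\wedge D_+c=\bar\xi\wedge\alpha\wedge c=\bar\xi\wedge\alpha\wedge\xi\wedge\bar\alpha\wedge\omega^{n-p-1}.
\]
The last equality holds because the term containing $\gamma_j$ has type $(n+j,n-j)$. The left side is the differential of the $(n,n-1)$-part of $\beta\wedge c$, so its integral over $M$ is zero. The right side is a nonzero constant times $|\xi\wedge\alpha|^2\omega^n$. Thus $\xi\wedge\alpha=0$.
\end{proof}

\section{Constructing adapted maps and 1-forms via harmonic maps}

\subsection{Choice of a representation}
The next lemma is standard. The choice of the local field is the trick of Tits \cite{Tit72}.

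\begin{lemma}\label{lem:group}
Let $\Gamma$ be a finitely generated group having a finite-dimensional complex representation with infinite image. Then some subgroup of finite index has one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a semisimple representation in some $\GL_r(\C)$ with infinite, discrete, torsion-free image;
\item an unbounded Zariski dense representation in $G(K)$, where $K$ is a finite extension of some $\Q_\ell$ and $G$ is a split simple group.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the Zariski closure of the image is connected. If it is solvable, consider the first term of the derived series of the image whose abelianization is infinite. It has finite index, so it is finitely generated and maps onto $\Z\simeq2^{\Z}\subset\GL_1(\C)$. This gives (a).

Otherwise the Zariski closure has a simple adjoint quotient $G$. View $G\subset\GL(\mathfrak g)$ as a split group over $\Q$. We obtain a Zariski dense representation $\tau:\Gamma\to G(k)$, where $k\subset\C$ is a finitely generated field. It stays Zariski dense under any embedding of $k$ in another field.

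Suppose that some trace $t={\rm tr}\,\tau(\gamma)$ is not an algebraic integer. Whether $t$ is algebraic or transcendental, there are a prime $\ell$ and an embedding $\Q(t)\to\overline{\Q}_\ell$ with $|t|_\ell>1$. It extends to $k$, since $\overline\Q_\ell$ is algebraically closed of infinite transcendence degree. The image of $k$ lies in a finite extension of $\Q_\ell$, and we get (b).

Suppose finally that all traces are algebraic integers. They lie in the number field $k_0=k\cap\overline\Q$. Extend each embedding $k_0\to\C$ to $k$, and let $\sigma$ be the direct sum of the corresponding conjugates of $\tau$. Each of these acts irreducibly on $\mathfrak g_\C$, so $\sigma$ is semisimple. It has infinite image and traces in $\Z$. The trace form is nondegenerate on the semisimple algebra spanned by $\sigma(\Gamma)$. If $\sigma(\gamma_1),\dots,\sigma(\gamma_d)$ is a basis of this algebra, the linear coordinates ${\rm tr}(\,\cdot\,\sigma(\gamma_i))$ send $\sigma(\Gamma)$ into $\Z^d$. Hence $\sigma(\Gamma)$ is discrete. By Selberg's lemma it has a torsion-free subgroup of finite index, which gives (a).
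\end{proof}

\subsection{Harmonic maps}
We use the following two theorems, where $X$ is compact K\"ahler as always.

\begin{theorem}[Corlette \cite{Cor88}; see {\cite[\S1]{Sim92}}]\label{thm:corlette}
A flat complex vector bundle $(E,D)$ on $X$ with semisimple monodromy has a Hermitian metric such that $D=\nabla+\theta+\theta^*$, where $\nabla$ is a unitary connection, $\nabla^{0,1}$ is a holomorphic structure on $E$, and $\theta$ is a holomorphic $\End(E)$-valued $1$-form with $\theta\wedge\theta=0$.
\end{theorem}

\begin{theorem}[Gromov--Schoen {\cite[Theorem 6.4 and \S7]{GS92}}]\label{thm:GS}
Let $G$ be a simple group over a finite extension $K$ of $\Q_\ell$, with Bruhat--Tits building $\Delta(G)$. For every Zariski dense representation $\pi_1(X)\to G(K)$ there are an equivariant Lipschitz map $u:\widetilde X\to\Delta(G)$ and a closed set $\Sigma\subset X$ of Hausdorff dimension at most $2n-2$ with the following property. Every point of $\widetilde X$ not above $\Sigma$ has a neighborhood which $u$ maps pluriharmonically into an apartment.
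\end{theorem}

\begin{proposition}\label{prop:harmonic}
Assume that the group $\Gamma$ of $M\to X$ has a representation as in Lemma~\ref{lem:group}\,\textup{(a)} or \textup{(b)}. Let $0\neq\alpha\in H^{p,0}_{(2)}(M)$ with $p<n$. Then one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some map $g:X\to Y$ is adapted to $\alpha$;
\item there are a compact K\"ahler manifold $X'$, a generically finite holomorphic surjection $X'\to X$, and a holomorphic $1$-form $\eta\neq0$ on $X'$ such that $\eta\wedge\alpha'=0$, where $\alpha'$ is the pull-back of $\alpha$ to $M_{X'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1 and 2 we show that either (i) holds, or
\begin{itemize}
\item[$(*)$] there is a polynomial $Q(t)=t^r+q_1t^{r-1}+\dots+q_r\neq t^r$, with $q_i\in H^0(X,\Sym^i\Omega^1_X)$, which at each point $x$ of a dense open subset of $X$ factors as $\prod_j(t-\xi_j)$, where the covectors $\xi_j\in\Omega^1_{X}|_x$ satisfy $\xi_j\wedge\alpha=0$ on $\pi^{-1}(x)$.
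\end{itemize}

\medskip\noindent{\bf Step 1.} \emph{Case \textup{(a)}.}
Apply Theorem~\ref{thm:corlette} to the given $\sigma:\Gamma\to\GL_r(\C)$. The flat bundle $E$ becomes trivial on $M$. A nonzero flat section $s$ on $M$ satisfies $\nabla s=-(\theta+\theta^*)s$, so
\[
\partial|s|^2=-2\langle\theta s,s\rangle .
\]
As $\theta$ is bounded, $\log|s|^2$ is Lipschitz. On a holomorphic disc with coordinate $z$, write $\theta=B\,dz$. Since $B$ is holomorphic, $\partial_{\bar z}\partial_z|s|^2=2|Bs|^2+2|B^*s|^2$. Therefore
\[
\bigl|\partial_z|s|^2\bigr|^2\leq4\,|Bs|\,|B^*s|\,|s|^2\leq|s|^2\,\partial_{\bar z}\partial_z|s|^2 ,
\]
which says that $\log|s|^2$ is psh. Lemma~\ref{lem:psh} gives $\langle\theta s,s\rangle\wedge\alpha=0$ for all flat $s$. By polarization, $\theta\wedge\alpha=0$.

At each point the endomorphisms $\theta(v)$ commute, so they are triangular in a common basis. The diagonal entries $\xi_j$ of $\theta$ in this basis satisfy $\xi_j\wedge\alpha=0$. If some $\theta(v)$ is not nilpotent, then $Q(t)=\det(t-\theta)$ satisfies $(*)$.

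Suppose that all $\theta(v)$ are nilpotent. In a flat frame, the metric is an equivariant map $u:M\to\GL_r(\C)/{\rm U}(r)$. The group $\sigma(\Gamma)$ is infinite and acts freely and properly on the target. So $u$ descends to a nonconstant map $g$ from $X$ to the manifold $Y=\sigma(\Gamma)\backslash\GL_r(\C)/{\rm U}(r)$. For flat sections $s,s'$ we have $d\langle s,s'\rangle=-2\langle(\theta+\theta^*)s,s'\rangle$. Thus a real tangent vector $v$ lies in $\ker dg$ exactly when $\theta(v)$ is skew-Hermitian. A nilpotent skew-Hermitian endomorphism is zero. Hence $\ker dg=\ker\theta$, and (i) holds.

\medskip\noindent{\bf Step 2.} \emph{Case \textup{(b)}.}
The map $u$ of Theorem~\ref{thm:GS} descends to $M$. It is nonconstant because the representation is unbounded. Since $\Sigma$ has zero $(2n-1)$-dimensional Hausdorff measure, there are locally cut-off functions $0\leq\chi_j\leq 1$, vanishing near $\Sigma$, with $\chi_j\to1$ almost everywhere and $\int|d\chi_j|\to0$. One integration by parts then shows that $\Sigma$ is removable for bounded holomorphic functions and for Lipschitz psh functions.

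For $y\in\Delta(G)$, the function $\psi_y={\rm dist}(u(\cdot),y)$ is Lipschitz. The distance to $y$ is convex on every apartment, so $\psi_y$ is psh outside $\pi^{-1}(\Sigma)$, and hence on $M$. Let $x\in M\setminus\pi^{-1}(\Sigma)$, and let $\mathcal A$ be an apartment containing the image of a neighborhood of $x$. For $y\in\mathcal A\setminus\{u(x)\}$, the function $\psi_y$ is smooth near $x$ and
\[
\partial\psi_y(x)=\langle\partial u(x),e\rangle,\qquad e=\frac{u(x)-y}{|u(x)-y|}.
\]
Every unit vector $e$ arises in this way. By Lemma~\ref{lem:psh}, $\partial(l\circ u)\wedge\alpha=0$ at $x$ for every affine function $l$ on $\mathcal A$.

Let $\Phi$ be the set of roots of $G$, seen as linear forms on $\mathcal A$ after a choice of origin, and put
\[
Q(t)=\prod_{l\in\Phi}\bigl(t-\partial(l\circ u)\bigr).
\]
Changes of apartment and the action of $G(K)$ permute the differentials of the roots. So the coefficients of $Q$ are well-defined holomorphic symmetric differentials on $X\setminus\Sigma$. They are bounded, hence extend to $X$. Since $u$ is Lipschitz and nonconstant, and the roots span the linear forms, $Q\neq t^{|\Phi|}$. This proves $(*)$.

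\medskip\noindent{\bf Step 3.} \emph{$(*)$ implies \textup{(ii)}.}
The equation $Q(\xi)=0$ in $\Sym^r\Omega_X^1$ defines a closed analytic subset of the total space of $\Omega^1_X$. It has at most $r$ points in each fiber, and it is compact because $Q$ is monic with bounded coefficients. It contains nonzero covectors above each point of a nonempty open set. So it has an irreducible component, other than the zero section, which maps onto $X$. This component is a subvariety of the compact K\"ahler manifold $\mathbb P(\Omega_X^1\oplus\mathcal O_X)$, and so has a K\"ahler resolution $X'$. Let $\eta$ be the pull-back to $X'$ of the tautological $1$-form. It is nonzero because $X'\to X$ is generically \'etale. By $(*)$, the holomorphic form $\eta\wedge\alpha'$ vanishes on a nonempty open subset of $M_{X'}$, hence everywhere.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-vanishing for generically large representations}

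\subsection{Proof of Theorem~\ref{thmB}}

\begin{proof}
\noindent{\bf Step 1.} \emph{Condition \textup{(L)} is inherited.}
Let $f:X'\to X$ be a holomorphic map from a compact K\"ahler manifold, generically finite onto its image, with $f(X')\not\subset\Xi$. We check that $M_{X'}\to X'$ satisfies (L). Let $\Xi'$ be the union of $f^{-1}(\Xi)$ and the locus where $df$ is not injective. If $Z'\not\subset\Xi'$ is irreducible of positive dimension, then $Z=f(Z')$ is not contained in $\Xi$, and $Z'^{\,\rm norm}\to Z^{\rm norm}$ is a finite covering over a dense Zariski open set. By normality, the fundamental group of that open set maps onto $\pi_1(Z^{\rm norm})$. So the image of $\pi_1(Z'^{\,\rm norm})$ in $\pi_1(Z^{\rm norm})$ has finite index. A representation with infinite image still has infinite image on a subgroup of finite index, and (L) follows.

\medskip\noindent{\bf Step 2.} \emph{Induction on the degree.}
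Suppose that the theorem fails. Among all counterexamples, in all dimensions, choose $M\to X$ and $0\neq\alpha\in H^{p,0}_{(2)}(M)$, $p<n$, with $p$ minimal. By (L) for $Z=X$, the group $\Gamma$ has a representation with infinite image. In particular $M$ has infinite volume. An $L^2$ holomorphic function on $M$ is closed, hence constant, hence zero. So $p\geq1$.

Replace $X$ by the quotient of $M$ by the subgroup given by Lemma~\ref{lem:group}, and apply Proposition~\ref{prop:harmonic}. In case (i), there is a map adapted to $\alpha$. In case (ii), replace $M\to X$ by $M_{X'}\to X'$. The form $\alpha'$ is nonzero, and it is $L^2$ by Lemma~\ref{lem:pull}. By Step 1 and the minimality of $p$, we have $H^{p-1,0}_{(2)}(M_{X'})=0$. So Proposition~\ref{prop:torus} applies.

In both cases we now have a cover $M\to X$ of an $n$-fold which satisfies (L) for some set $\Xi$, and a map adapted to a nonzero element of $H^{p,0}_{(2)}(M)$. Lemma~\ref{lem:fiber} gives a compact complex submanifold $F\not\subset\Xi$ of dimension $n-m$, with $1\leq m\leq p$, such that $H^{p-m,0}_{(2)}(M_F)\neq0$. By Step 1, $M_F\to F$ satisfies (L). Since $p-m<\dim F$ and $p-m<p$, this contradicts the minimality of $p$.
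\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
This last deduction is the usual one, as in \cite{Gro91,Kol95,DW24}.

\begin{proof}
The restrictions of $\varrho$ show that $\widetilde X\to X$ satisfies (L), with $\Gamma=\pi_1(X)$. By Theorem~\ref{thmB}, $H^{p,0}_{(2)}(\widetilde X)=0$ for $p<n$. Multiplication by $\omega^q$ is, up to a constant, a pointwise isometry from $(n-q,0)$-forms onto $(n,q)$-forms, and it commutes with $\Box$. Hence $H^{n,q}_{(2)}(\widetilde X)\simeq H^{n-q,0}_{(2)}(\widetilde X)=0$ for $1\leq q\leq n$. This proves (i).

Atiyah's $L^2$-index theorem \cite{Ati76} is the first equality in
\[
\chi(X,K_X)=\sum_{q=0}^n(-1)^q\dim_\Gamma H^{n,q}_{(2)}(\widetilde X)=\dim_\Gamma H^{n,0}_{(2)}(\widetilde X)\geq0,
\]
and (ii) follows. If $\chi(X,K_X)>0$, the same formula gives a nonzero $L^2$ holomorphic $n$-form on $\widetilde X$. By the Poincar\'e series theorem of Gromov and Koll\'ar \cite[Corollary 13.10]{Kol95}, a smooth projective variety with generically large fundamental group has big canonical bundle as soon as its universal cover carries such a form. Since $\varrho$ is generically large, so is $\pi_1(X)$. This proves (iii).
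\end{proof}

\end{document}
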